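\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\pr}{P}
\DeclareMathOperator{\Erw}{E}
\newcommand\eps{\varepsilon}
\newcommand\eul{\mathrm{e}}
\newcommand\bemph[1]{{\bf\em #1}}

\begin{document}

\title{\bf On the chromatic number of random subgraphs of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $G$ be any triangle-free graph on $n$ vertices with maximum degree $\Delta\geq(\ln n)^{\omega(1)}$.
We prove that almost all spanning subgraphs of $G$ can be colored with $(1+o(1))d/(2\ln d)$ colors, where $d=\Delta/2$.
This is half of Molloy's bound, and it matches the chromatic number of the random $d$-regular graph.
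Moreover, deleting any fixed fraction of the edges at random improves Molloy's bound by a constant factor.\\

\noindent
\emph{Key words:} random graphs, graph coloring, triangle-free graphs, second moment method.
\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$ on $n$ vertices and $0<p<1$, let $G_p$ be obtained by keeping each edge of $G$ with probability $p$ independently.
Thus, $G_{1/2}$ is a uniformly random spanning subgraph of $G$.
Throughout, $\Delta$ is an upper bound on the maximum degree of $G$, and $d=p\Delta$.
An event occurs \bemph{with high probability} (`w.h.p.') if its probability tends to one.

\subsection{Results}

The chromatic number of the random $d$-regular graph is $(1+o(1))d/(2\ln d)$ for large $d$~\cite{FL}.
Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} determined its exact value for almost all $d$.
As random regular graphs have very few short cycles, they give rise to triangle-free graphs of maximum degree $\Delta$ that need $(1-o(1))\Delta/(2\ln\Delta)$ colors.
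No asymptotically better examples are known.
In the other direction, following work of Kim~\cite{Kim} and Johansson~\cite{Joh}, Molloy~\cite{Molloy} proved that every triangle-free graph satisfies
\begin{equation}\label{eqMolloy}
\chi(G)\leq(1+o(1))\frac{\Delta}{\ln\Delta}\qquad\mbox{as }\Delta\to\infty.
\end{equation}

Are random regular graphs the hardest triangle-free graphs to color?
In other words, can (\ref{eqMolloy}) be improved by a factor of two?
For independent sets this gap has been open since Shearer's 1983 paper~\cite{Shearer}; see~\cite{DJPR} for a discussion.
A positive answer would imply that the Ramsey number $R(3,m)$ is at most $(\frac12+o(1))m^2/\ln m$, matching the lower bound from~\cite{HHKP}.
One reason why the problem is hard is that (\ref{eqMolloy}) coincides with the point where local algorithms fail on random graphs~\cite{ACO,RV}.
The methods that get past this point are non-constructive and use the randomness of the entire graph.

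We show that one random bit per edge suffices to gain the whole factor of two, on every triangle-free graph.
Let $p_0=0.715\ldots$ be the solution in $(0,1)$ to $-(1-p)\ln(1-p)=p/2$.
Our main result is

\begin{theorem}\label{Thm_main}
For any $\eta>0$ there exist $c,d_0>0$ such that the following holds.
Let $G$ be a triangle-free graph on $n$ vertices with maximum degree at most $\Delta$, let $0<p\leq p_0$ and assume that $d=p\Delta\geq d_0$.
Then
$$\pr\left[\chi(G_p)>(1+\eta)\frac d{2\ln d}\right]\leq n\exp(-d^c).$$
\end{theorem}

The constant $2$ is best possible.
Indeed, take a binomial random graph on $n=\Delta^4$ vertices with expected degree $\Delta-\Delta^{2/3}$.
Delete the $o(n)$ vertices that lie on a triangle or whose degree exceeds $\Delta$, and call the result $G$.
By the standard first moment bound, w.h.p.\ all independent sets of $G_p$ have size at most $(2+o(1))n\ln d/d$.
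Some dependence on $n$ is necessary, too:
if $G$ consists of sufficiently many disjoint copies of one graph, then some copy is likely to keep all its edges.

A \bemph{random $\ell$-lift} of $G$ has vertex set $V\times[\ell]$, and for each edge $uv$ of $G$ it contains an independent, uniformly random perfect matching between $\{u\}\times[\ell]$ and $\{v\}\times[\ell]$.

\begin{corollary}\label{Cor_main}
Let $n\to\infty$ and let $G$ be a triangle-free graph on $n$ vertices with maximum degree $\Delta\geq(\ln n)^{\omega(1)}$.
\begin{enumerate}
\item All but an $o(1)$ fraction of the spanning subgraphs of $G$ have chromatic number at most $(1+o(1))\Delta/(4\ln\Delta)$.
\item For any fixed $\ell\geq2$, a random $\ell$-lift of $G$ has chromatic number at most $(1+o(1))\Delta/(2\ln\Delta)$ w.h.p.
\end{enumerate}
\end{corollary}

The first part is the case $p=1/2$ of Theorem~\ref{Thm_main}.
For the second part, note that each layer $V\times\{i\}$ of the lift induces a graph distributed as $G_{1/\ell}$, and give each layer its own colors.

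If fewer edges are deleted, we still gain a constant factor. Let
$$h(r)=1-r+r\ln r\qquad\mbox{and}\qquad\gamma(p)=\frac1p\,\inf_{0<r<1}\max\left\{h(r),\frac{h(r)-r\ln(1-p)}2\right\}.$$

\begin{theorem}\label{Thm_allp}
For any $p\in(0,1)$ and $\eta>0$ there exist $c,\Delta_0>0$ such that every triangle-free graph $G$ on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\geq\Delta_0$, satisfies
$$\pr\left[\chi(G_p)>(1+\eta)\gamma(p)\frac d{\ln d}\right]\leq n\exp(-d^c).$$
\end{theorem}

The function $h(r)-r\ln(1-p)$ attains its minimum value $p$ at $r=1-p$. Therefore,
\begin{equation}\label{eqgamma}
\frac12\leq\gamma(p)\leq\max\left\{\frac12,\,1+\frac{(1-p)\ln(1-p)}p\right\}<1.
\end{equation}
In particular, $\gamma(p)=1/2$ for $p\leq p_0$.
The gain remains substantial for $p$ close to one.
For instance, $r=0.13$ yields $\gamma(0.99)<0.62$.
However, $\gamma(p)\to1$ as $p\to1$, and we do not improve (\ref{eqMolloy}) for $G$ itself.
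That problem remains open.

\subsection{Coloring random subgraphs: techniques and outline}\label{Sec_tech}

The proof combines a random greedy process on $G$ with a second moment argument on $G_p$.
The process never looks at $G_p$.
It generates color classes that are merely sparse in $G$.
The second moment argument then shows that, among the many possible outcomes of the process, there is one whose monochromatic edges have nearly all been deleted.

To see where the constant comes from, let $L=\ln\Delta$ and $\lambda=-\ln(1-p)$.
A random vertex set of density $aL/\Delta$ has average degree at most $aL$.
Suppose that we bias the set so that this degree drops by a factor $r$.
The bias costs an entropy of $h(r)aL/2$ per vertex.
The event that all remaining edges are missing from $G_p$ costs another $\lambda raL/2$ per vertex.
For $r=1-p$ these terms sum to $paL/2$.
As each vertex of the set comes with an entropy of about $L$, we can hope to reach $a=2/p$.

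For the second moment this balance must hold on every subset of the color class.
We ensure this by splitting the cost $\lambda$ of each edge between its endpoints, so that no vertex is charged more than its entropy.
Vertices chosen late have little entropy left.
Hence, the early vertices have to pay for edges to neighbors that are only chosen in the future.

This is the main difficulty.
As in~\cite{Joh}, our process maintains vertex weights that form martingales; a related process is used in~\cite{MS}.
The number of future neighbors of a vertex is governed by the total weight of its neighborhood.
If $G$ has girth five, such sums are concentrated~\cite{Kim}.
But in general triangle-free graphs they are not, and the semi-random proofs in~\cite{Joh,PS} lose a constant factor compared to (\ref{eqMolloy}).
The arguments of~\cite{Molloy,Shearer} do without such concentration, but they give no control over future neighbors.

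The key new idea is to remove the fluctuations by injecting much larger ones.
If the weight of a neighborhood is about to fluctuate, we find an independent set $T$ whose vertices have strongly overlapping neighborhoods.
We multiply the weights on $T$ by a random factor that has mean one and a very heavy tail.
Each weight remains a martingale.
But the weight of a neighborhood now behaves almost like a decreasing process, because its expectation is preserved by huge jumps that hardly ever occur.
Moreover, the entropy spent on $T$ is negligible compared to the gain.

Section~\ref{Sec_pre} contains preliminaries.
In Section~\ref{Sec_outline} we derive the theorems from three propositions.
Section~\ref{Sec_process} deals with the process, and in Section~\ref{Sec_col} we assemble the color classes into a coloring.

\subsection{Further related work}

The second moment approach to the chromatic number of sparse random graphs is due to Achlioptas and Naor~\cite{AN}.
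We use it in the form of a planting argument~\cite{ACO}.
Specifically, Lemma~\ref{Lemma_plant} below is a variant of the argument by which Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} proved the spread lemma of~\cite{ALWZ,FKNP}.
Coloring many small vertex sets separately, as we do in Section~\ref{Sec_outline}, goes back to Matula~\cite{Matula}.

The chromatic number of $G_p$ for general $G$ has mostly been studied with a view to lower bounds in terms of $\chi(G)$; see~\cite{BKN}.
The chromatic number of random lifts was first investigated by Amit, Linial and Matou\v{s}ek~\cite{ALM}, who let the order $\ell$ tend to infinity.
Recently, the bound $O(\Delta/\ln\Delta)$ has been extended to graphs that exclude any fixed clique~\cite{OAI}.
Other recent work on coloring random graphs includes~\cite{Panchenko,WZ}.

\section{Preliminaries}\label{Sec_pre}

\subsection{Basics}

We write $N(v)$ for the neighborhood of $v$ in $G$.
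If $G$ is triangle-free, then $N(v)$ is an independent set.
For a set $M$ of edges, $\nu(M)$ is the number of vertices incident with $M$, and $M[U]$ is the set of edges of $M$ inside the vertex set $U$.
For a vector $x=(x_v)_{v\in V}$ we let $x(U)=\sum_{v\in U}x_v$.
Further, $y_+=\max\{y,0\}$.
A \bemph{partial $k$-coloring} assigns colors from $[k]$ to some of the vertices; it need not be proper.

We use the Chernoff and Hoeffding bounds and the Lov\'asz Local Lemma in their standard forms~\cite{AS}.
The only other result that we need is (\ref{eqMolloy}), which will serve to color a sparse leftover graph.

\subsection{Planting}

Let $0<p<1$ and $\lambda=-\ln(1-p)$.

\begin{lemma}\label{Lemma_plant}
Let $(M,S)$ be a random pair consisting of a set $M\subset E$ and an integrable real random variable $S$, and let $(M',S')$ be an independent copy. If
\begin{equation}\label{eqplant}
\Erw\exp\left[\lambda|M\cap M'|+\nu(M\cap M')-S'\right]\leq1,
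\end{equation}
then $M$ and $G_p$ can be coupled so that $\Erw\nu(M\cap E(G_p))\leq\Erw S$.
\end{lemma}
\begin{proof}
Let $H=E(G_p)$.
Draw a copy $(M_1,S_1)$ of $(M,S)$ independently of $H$, and let $H^*=H\setminus M_1$.
Then, given $(H,M_1,S_1)$, draw $(M_2,S_2)$ from the conditional distribution of $(M_1,S_1)$ given $H^*$ only.
Thus, $(M_2,S_2)$ is distributed as $(M,S)$, and $M_2\cap H^*=\emptyset$.
Consequently, $M_2\cap H\subset M_1\cap M_2$.
It therefore suffices to prove that $X=\nu(M_1\cap M_2)-S_2$ satisfies $\Erw X\leq0$.

Given $M_1$, the distribution of $H^*$ has density $Z_{M_1}(H^*)=\eul^{\lambda|M_1|}\mathbf1\{H^*\cap M_1=\emptyset\}$ with respect to that of $H$.
Let $Z$ be the average of $Z_M$ over $M$.
The triple $(H^*,(M_1,S_1),(M_2,S_2))$ has density $Z_{M_1}Z_{M_2}/Z$ with respect to the distribution of the independent triple $(H,(M,S),(M',S'))$.
Moreover, the average of $Z_M(H)Z_{M'}(H)$ over $H$ equals $\eul^{\lambda|M\cap M'|}$.
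Hence, $\Erw[Z(H^*)\eul^X]$ equals the left hand side of (\ref{eqplant}).
By Jensen's inequality, $\Erw\ln Z(H^*)+\Erw X\leq0$.
Finally, $\Erw\ln Z(H^*)\geq0$ because it is a Kullback-Leibler divergence.
\end{proof}

\section{Upper-bounding the chromatic number: outline}\label{Sec_outline}

{\em From here on we fix $p,r\in(0,1)$ and $0<\eps\leq0.01$.
We assume that $G$ is triangle-free with maximum degree at most $\Delta$, where the real number $\Delta$ is sufficiently large in terms of $p,r,\eps$.
The symbols $O(\cdot)$, $o(\cdot)$ refer to $\Delta\to\infty$. They may depend on $p,r,\eps$, but not on $G$.}

\bigskip\noindent
Set
$$\beta=\max\left\{h(r),\frac{h(r)+\lambda r}2\right\},\qquad\varphi=\min\left\{1,\frac\beta{\lambda r}\right\},\qquad a=\frac{1-3\eps}\beta.$$
The number $\varphi$ will be the share of the cost of an edge that its earlier endpoint pays.
These definitions ensure that
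\begin{equation}\label{eqshares}
h(r)+(1-\varphi)\lambda r\leq\beta,\qquad\varphi\lambda r\leq\beta,\qquad(1+\eps)\beta a+\eps\leq1-\eps.
\end{equation}
In addition, let
$$L=\ln\Delta,\qquad t=t(\Delta)=aL/\Delta,\qquad k=k(\Delta)=\lfloor(1+8\eps)\beta\Delta/L\rfloor.$$

The main step is the construction of a single color class. In Section~\ref{Sec_process} we prove

\begin{proposition}\label{Prop_class}
There are random sets $I\subset Q\subset V$ with the following properties.
\begin{enumerate}
\item For all $v$ we have $(1-2\eps)t\leq\pr[v\in I]\leq\pr[v\in Q]\leq t$. For all $u\neq v$ we have $\pr[u,v\in Q]\leq2t^2\Delta^{1-\eps}$.
\item The graph $G[I]$ has maximum degree at most $L^2$.
\item For any fixed $M\subset E$ of maximum degree at most $L^3$,
$$\Erw\exp\left[\lambda|M[I]|+\nu(M[I])-\Delta^{-\eps/2}|Q|\right]\leq\Delta.$$
\end{enumerate}
\end{proposition}

In Section~\ref{Sec_average} we combine Proposition~\ref{Prop_class} with Lemma~\ref{Lemma_plant} to obtain

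\begin{proposition}\label{Prop_average}
There is a random partial $k$-coloring, coupled with $G_p$, with the following properties.
\begin{enumerate}
\item Each vertex is uncolored with probability at most $2\eps$, and it receives any given color with probability $O(L/\Delta)$.
\item The expected number of vertices that lie on a monochromatic edge of $G_p$ is at most $n\Delta^{-\eps/3}$.
\end{enumerate}
\end{proposition}

The second item only controls an average over all vertices.
In Section~\ref{Sec_local} we convert it into a bound for each vertex.

\begin{proposition}\label{Prop_local}
There is a random partial $k$-coloring, coupled with $G_p$, that is proper in $G_p$ and that leaves each vertex uncolored with probability at most $4\eps$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_allp} (assuming Proposition~\ref{Prop_local})]
Let $m=\lceil\Delta^\eps\rceil$ and $\Delta'=(1+\eps)\Delta/m\geq\Delta^{1-\eps}$.
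There is a partition $V_1,\ldots,V_m$ of $V$ such that every vertex has at most $\Delta'$ neighbors in each $V_i$.
Indeed, in a random partition a given vertex violates this condition with probability at most $m\exp(-\eps^2\Delta/(3m))$.
Each of these events is independent of all but $\Delta^2$ others, so the Local Lemma applies.

Apply Proposition~\ref{Prop_local} to each $G[V_i]$ independently, with $\Delta'$ in place of $\Delta$ and with disjoint sets of colors.
This uses $m\,k(\Delta')\leq(1+11\eps)\beta\Delta/L$ colors.
Let $U$ be the set of uncolored vertices.
For any $v$ the number $|N(v)\cap U|$ is a sum of $m$ independent variables with values in $[0,\Delta']$, and its mean is at most $4\eps\Delta$.
By Hoeffding's inequality,
$$\pr\left[|N(v)\cap U|>5\eps\Delta\right]\leq\exp(-\eps^2m).$$
Hence, with probability at least $1-n\exp(-\eps^2\Delta^\eps)$ the graph $G[U]$ has maximum degree at most $5\eps\Delta$.
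In this case (\ref{eqMolloy}) shows that $6\eps\Delta/L$ further colors suffice for $U$, and thus
$$\chi(G_p)\leq\left((1+11\eps)\beta+6\eps\right)\Delta/L.$$
To finish, choose $r$ such that $\beta\leq(1+\eta/2)p\gamma(p)$, then choose $\eps$ small enough, and let $c=\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
We may assume that $\eta\leq1$.
Generate $G_p$ as $(G')_{p_0}$, where $G'=G_{p/p_0}$.
By the Chernoff bound, $G'$ has maximum degree at most $(1+\eta/3)d/p_0$ with probability at least $1-n\exp(-\eta^2d/27)$.
In this case apply Theorem~\ref{Thm_allp} to $G'$ with the parameters $p_0$ and $\eta/3$.
Since $\gamma(p_0)=1/2$ by (\ref{eqgamma}) and $(1+\eta/3)^2\leq1+\eta$, the assertion follows after decreasing $c$.
\end{proof}

\section{A single color class: proof of Proposition~\ref{Prop_class}}\label{Sec_process}

{\em Throughout this section we let $\kappa=L/\Delta$, so that $t=a\kappa$.
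We let $\tau=a/R$, where the integer $R$ is sufficiently large in terms of $G$ and all other parameters.
The constant in $O_G(\cdot)$ may depend on $G$ and $\Delta$, but not on $R$ or on the state of the process.}

\subsection{The process}

The process has a clock $s\in\{0,\tau,2\tau,\ldots,a\}$.
At any moment each vertex is \bemph{open}, \bemph{chosen} or \bemph{dead}.
Open and chosen vertices are \bemph{alive}.
An open vertex has a weight $x_v>0$, and all other vertices have weight $x_v=0$.
To \bemph{kill} a vertex means to declare it dead, which is permanent.
Initially $s=0$ and all vertices are open with weight one.
From time to time an open vertex will be \bemph{picked}, whereupon it becomes chosen.
The \bemph{field} at $v$ is
$$y_v=x(N(v))/\Delta.$$

The \bemph{debt} of an open vertex is
$$D_v=\ln x_v+(1-\varphi)\lambda\cdot\#\{\mbox{neighbors of $v$ picked so far}\}.$$
When $v$ is picked, it keeps the debt that it had just before.
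From then on its debt increases by $\varphi\lambda$ whenever a neighbor is picked.
We compare the debt to a linear schedule by letting
$$z_v=D_v/L-(1+\eps)\beta s.$$

To keep track of both field and debt, define
$$\Phi(y,z)=1-\eps y-\eps^{-2}(y-1)_+^2-\eps^{-2}z_+^2.$$
This function is concave, its partial derivatives satisfy $\Phi_y\leq-\eps$ and $\Phi_z\leq0$, and
\begin{equation}\label{eqTaylor}
\Phi(y+y',z+z')\geq\Phi(y,z)+y'\Phi_y(y,z)+z'\Phi_z(y,z)-\eps^{-2}(y'^2+z'^2).
\end{equation}
The \bemph{score} of $v$ is $\Phi(y_v,z_v)_+$ if $v$ is open, $\Phi(y_v/r,z_v)_+$ if $v$ is chosen, and zero if $v$ is dead.
The \bemph{potential} $\Psi_v$ equals the score, multiplied by $(a-s)\kappa x_v$ if $v$ is open.

Every step of the process ends with a \bemph{cleanup}: as long as some living vertex has score zero, we kill one such vertex.
Killing a vertex can only decrease the fields. Hence, the cleanup does not decrease any potential.
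After the cleanup all living vertices have $z_v<\eps$. Thus, due to (\ref{eqshares}), they satisfy
\begin{equation}\label{eqclean}
D_v\leq(1-\eps)L,\qquad x_v\leq\Delta^{1-\eps},\qquad y_v\leq\begin{cases}1+\eps&\mbox{if $v$ is open,}\\(1+\eps)r&\mbox{if $v$ is chosen.}\end{cases}
\end{equation}
In particular, $0\leq\Psi_v\leq1$.

For a set $T\subset V$ let
$$c_v(T)=\frac{x(N(v)\cap T)}\Delta,\qquad\Gamma(T)=\sum_{v\in V}x_v\left(c_v(T)-L^{-2}\right)_+-L^{-2/3}x(T).$$
The state is \bemph{diffuse} if $\Gamma(T)\leq0$ for every independent set $T$.
As long as $s<a$, we perform a pick step if the state is diffuse, and a boost step otherwise.

\begin{description}
\item[Pick step.]
Pick at most one vertex, where each $u$ is picked with probability $\tau\kappa x_u$.
For each open $v$ that is not picked, divide $x_v$ by $1-\alpha_v$, where $\alpha_v=(1-r)\tau Ly_v$ is computed before the step.
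If a neighbor of $v$ was picked, then also multiply $x_v$ by $r$.
Advance the clock by $\tau$ and clean up.
\item[Boost step.]
Let $T$ maximize $\Gamma$ among the independent sets of open vertices.
Call a vertex $v$ \bemph{heavy} if $c_v(T)>L^{-2}$.
Draw a real number $B\geq2L^2$ with
$$\pr[B\geq b]=(2L^2/b)^{1/A}\quad(b\geq2L^2),\qquad\mbox{where }A=1+\frac{1+(\eps r)^{-2}}\eps.$$
Given $B$, the step \bemph{succeeds} with probability $1/B$.
If it does, multiply the weights on $T$ by $B$ and kill all heavy vertices.
Otherwise kill all vertices of $T$.
Then clean up. The clock does not move.
\end{description}

The following two lemmas show that each $\Psi_v$ is nearly a submartingale.
In both, $\Psi_v'$ is the potential after the step, and the expectation is conditional on the history before the step.
We defer the proofs to Sections~\ref{Sec_boost} and~\ref{Sec_pick}.

\begin{lemma}\label{Lemma_boost}
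In a boost step $\Erw\Psi_v'\geq\Psi_v$ for all $v$. If $v\in T$, then indeed
$\Erw\Psi_v'\geq\Psi_v+\frac\eps2(a-s)\kappa x_vL^{-2/3}$.
\end{lemma}

\begin{lemma}\label{Lemma_pick}
In a pick step we have, for all $v$,
$$\Erw\Psi_v'\geq\Psi_v-O(L^{-1/3})\,\tau\left(\kappa x_v+\mathbf1\{v\mbox{ is chosen}\}\right)-O_G(\tau^2).$$
\end{lemma}

In a boost step we have $\Gamma(T)>0$. So there is a heavy vertex, whence $x(T)\geq\Delta L^{-2}$.
Moreover, $a-s\geq\tau$.
By Lemma~\ref{Lemma_boost}, each boost step therefore increases the expectation of $\sum_v\Psi_v$ by at least a fixed positive amount.
As this sum lies in $[0,n]$ and there are at most $R$ pick steps, the process reaches $s=a$ after finitely many steps almost surely.

Let $Q$ be the set of all vertices that were ever picked.
Let $I$ be the set of vertices of $Q$ that are alive at the end and that have at most $L^2$ neighbors in $Q$.
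Then the second assertion of Proposition~\ref{Prop_class} is immediate.
We verify the other two in Sections~\ref{Sec_marg} and~\ref{Sec_overlap}.

\subsection{Boosting: proof of Lemma~\ref{Lemma_boost}}\label{Sec_boost}

First consider $v\in T$. By the choice of $T$,
$$0\leq\Gamma(T)-\Gamma(T\setminus\{v\})\leq\frac{x_v}\Delta\sum_{u\in N(v)\text{ heavy}}x_u-L^{-2/3}x_v.$$
Thus, the heavy neighbors of $v$ contribute at least $L^{-2/3}$ to $y_v$.
Since $T$ is independent, $v$ is not heavy and no neighbor of $v$ gains weight.
Hence, a success multiplies $x_v$ by $B$, lowers $y_v$ by at least $L^{-2/3}$, and raises $z_v$ by $\ln B/L$.
The factor $B$ cancels against the success probability.
Using $\Phi_y\leq-\eps$, we get
$$\Erw\Psi_v'\geq(a-s)\kappa x_v\left(\eps L^{-2/3}+\Erw\Phi(y_v,z_v+\ln B/L)\right).$$
Now, $\ln(B/(2L^2))$ is exponential with mean $A=O(1)$.
So (\ref{eqTaylor}) gives $\Erw\Phi(y_v,z_v+\ln B/L)\geq\Phi(y_v,z_v)-O(\ln L/L)$.
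As $\ln L/L=o(L^{-2/3})$, the claim for $v\in T$ follows.

Next, let $v\notin T$ be alive.
Unless $v$ is killed, its weight and its debt do not change. It thus suffices to show that its score does not decrease in expectation.
This is clear if $c=c_v(T)$ is zero, so assume that $c>0$.
Let $f(y)=\Phi(y,z_v)$ if $v$ is open, and $f(y)=\Phi(y/r,z_v)$ if $v$ is chosen.
Put $y_0=y_v-c\geq0$ and $\xi=-f'(y_0)\geq\eps$.
By concavity,
$$1\geq f(y_0)\geq f(y_v)+\xi c.$$
There are three cases.
\begin{itemize}
\item If the step fails, the new score is at least $f(y_0)$.
\item If it succeeds and $Bc<1$, then $v$ is not heavy because $B\geq2L^2$. The new score is at least
$$f(y_0+Bc)\geq f(y_0)-\xi Bc-(\eps r)^{-2}B^2c^2.$$
\item If it succeeds and $Bc\geq1$, the new score is at least $0\geq f(y_0)-1$.
\end{itemize}
Let $q=\pr[Bc\geq1]$. Recalling that the success probability is $1/B$, we see that the expected new score is at least
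\begin{equation}\label{eqboost}
f(y_v)+\xi cq-(\eps r)^{-2}c^2\,\Erw\left[B\,\mathbf1\{Bc<1\}\right]-\Erw\left[B^{-1}\mathbf1\{Bc\geq1\}\right].
\end{equation}
The density of $B$ is $A^{-1}(2L^2)^{1/A}b^{-1-1/A}$ for $b\geq2L^2$. Integrating, we obtain
$$\Erw\left[B\,\mathbf1\{Bc<1\}\right]\leq\frac q{(A-1)c},\qquad\Erw\left[B^{-1}\mathbf1\{Bc\geq1\}\right]\leq\frac{cq}{A+1}.$$
(If $1/c\leq2L^2$, then $q=1$, the first expectation vanishes and the second equals $1/(2L^2(A+1))$.)
By the choice of $A$, the two negative terms in (\ref{eqboost}) total at most $\eps cq\leq\xi cq$ in absolute value.
Hence, (\ref{eqboost}) is at least $f(y_v)$. \qed

\subsection{Picking: proof of Lemma~\ref{Lemma_pick}}\label{Sec_pick}

We begin by showing that the fields have small variance in a diffuse state.
The point is that diffuseness can be used twice, once for each diagonal of a four-cycle.

\begin{lemma}\label{Lemma_var}
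Suppose that the state is diffuse and that $v$ is alive. Let $c_u=c_u(N(v))$. Then $\kappa\sum_ux_uc_u^2=O(L^{-1/3})$.
\end{lemma}
\begin{proof}
By (\ref{eqclean}) we have $x(N(v))\leq2\Delta$ and $\sum_ux_uc_u=\sum_{w\in N(v)}x_wy_w\leq4\Delta$.
Let $Y=\{u:c_u\geq2L^{-2}\}$.
Then the vertices outside $Y$ contribute at most $8L^{-2}\Delta$ to $\sum_ux_uc_u^2$.
As $N(v)$ is independent, $\Gamma(N(v))\leq0$, and thus
\begin{equation}\label{eqvar1}
\sum_{u\in Y}x_uc_u\leq2\sum_ux_u(c_u-L^{-2})_+\leq4L^{-2/3}\Delta.
\end{equation}
For each $w\in N(v)$ the set $T_w=N(w)\cap Y$ is independent as well. Hence,
$$\sum_{w'\in N(v)}x_{w'}c_{w'}(T_w)\leq L^{-2/3}x(T_w)+2L^{-2}\Delta.$$
Expanding $c_u^2$ as a sum over pairs $w,w'$ of common neighbors of $u$ and $v$, we find
$$\sum_{u\in Y}x_uc_u^2=\frac1\Delta\sum_{w\in N(v)}x_w\sum_{w'\in N(v)}x_{w'}c_{w'}(T_w)\leq L^{-2/3}\sum_{u\in Y}x_uc_u+4L^{-2}\Delta.$$
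Together with (\ref{eqvar1}) this gives $\sum_ux_uc_u^2=O(L^{-4/3}\Delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma_pick}]
We may assume that $v$ is alive, and we may ignore the cleanup.
Write $y=y_v$ and $c_u=c_u(N(v))$.
Note that $c_v=y$, and that $c_u=0$ for $u\in N(v)$ because $G$ is triangle-free.
Let $\Phi,\Phi_y,\Phi_z$ denote the values at the point that defines the current score of $v$. They are all $O(1)$, and $\Phi>0$.

\medskip\noindent{\bf Case 1: $v$ is open.}
The step has four kinds of outcome.
\begin{enumerate}
\item[a.] Nothing is picked. This has probability $1-O_G(\tau)$. Up to errors of $O_G(\tau^2)$, the increments of $x_v$, $y_v$, $z_v$ are, respectively,
$$\tau(1-r)Ly\,x_v,\qquad\frac1\Delta\sum_{w\in N(v)}\alpha_wx_w=\tau(1-r)\kappa\sum_ux_uc_u,\qquad\tau\left((1-r)y-(1+\eps)\beta\right).$$
\item[b.] A neighbor of $v$ is picked. This has probability $\tau Ly$. Then $x_v$ is multiplied by $r$, the field $y_v$ does not increase, and $z_v$ changes by $(\ln r+(1-\varphi)\lambda)/L$.
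\item[c.] A vertex $u\notin N(v)\cup\{v\}$ is picked. This has probability $\tau\kappa x_u$. Then $y_v$ decreases by $(1-r)c_u$, while $x_v,z_v$ stay the same.
\item[d.] The vertex $v$ is picked. This has probability $\tau\kappa x_v$. Then $y_v$ is multiplied by $r$, so the score of $v$ stays the same.
\end{enumerate}
In b.--d.\ we have suppressed errors of $O_G(\tau)$. They contribute $O_G(\tau^2)$ to the expectation.

Let $X=x_v\Phi(y_v,z_v)$, and let $X'$ be the value of this expression after the step, with $X'=0$ in case d.
Applying (\ref{eqTaylor}) to each outcome yields $\Erw X'\geq X+\tau x_v(\Sigma_a+\Sigma_b+\Sigma_c+\Sigma_d)-O_G(\tau^2)$, where
\begin{align*}
\Sigma_a&=(1-r)Ly\,\Phi+(1-r)\kappa\,\Phi_y\sum_ux_uc_u+\left((1-r)y-(1+\eps)\beta\right)\Phi_z,\\
\Sigma_b&=(r-1)Ly\,\Phi+ry\left(\ln r+(1-\varphi)\lambda\right)\Phi_z-O(1/L),\\
\Sigma_c&=-(1-r)\kappa\,\Phi_y\sum_{u\neq v}x_uc_u-\eps^{-2}\kappa\sum_ux_uc_u^2,\\
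\Sigma_d&=-\kappa x_v\Phi.
\end{align*}
The first terms of $\Sigma_a$ and $\Sigma_b$ cancel. So do the terms involving $\Phi_y$, except for the summand $u=v$. Therefore,
$$\Sigma_a+\Sigma_b+\Sigma_c+\Sigma_d\geq\Big[y\big(h(r)+(1-\varphi)\lambda r\big)-(1+\eps)\beta\Big]\Phi_z-O\Big(\frac1L+\kappa x_v+\kappa\sum_ux_uc_u^2\Big).$$
The square bracket is non-positive by (\ref{eqshares}) and (\ref{eqclean}), and $\Phi_z\leq0$.
The error term is $O(L^{-1/3})$ by Lemma~\ref{Lemma_var} and because $\kappa x_v\leq L\Delta^{-\eps}$.
Hence, $\Erw X'\geq X-O(L^{-1/3})\tau x_v-O_G(\tau^2)$.
Adding the contribution of case d.\ to the potential, we obtain
$$\Erw\Psi_v'\geq(a-s-\tau)\kappa\Erw X'+\tau\kappa X-O_G(\tau^2)\geq\Psi_v-O(L^{-1/3})\tau\kappa x_v-O_G(\tau^2).$$

\medskip\noindent{\bf Case 2: $v$ is chosen.}
Now $x_v=0$, so d.\ does not occur.
The field behaves as described in a.--c., and the terms involving $\Phi_y$ cancel exactly.
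The variable $z_v$ decreases by $\tau(1+\eps)\beta$ in every case, and in case b.\ it also increases by $\varphi\lambda/L$. Thus,
$$\Erw\Psi_v'\geq\Psi_v+\tau\big[y\varphi\lambda-(1+\eps)\beta\big]\Phi_z-\tau\,O\Big(\frac1L+\kappa\sum_ux_uc_u^2\Big)-O_G(\tau^2).$$
Since $y\leq(1+\eps)r$, the square bracket is non-positive by (\ref{eqshares}).
Lemma~\ref{Lemma_var} completes the proof.
\end{proof}

\subsection{The marginals}\label{Sec_marg}

Each weight $x_v$ is a non-negative supermartingale.
Indeed, in a pick step its multiplier has mean at most $(1-(1-r)\tau Ly_v)/(1-\alpha_v)=1$, and in a boost step the multiplier has mean at most one as well.
Hence, $\Erw x_v\leq1$ before each of the $R$ pick steps, and
$$\pr[v\in Q]\leq R\tau\kappa=t.$$
By (\ref{eqclean}), given any history the probability that $v$ is picked later is at most $t\Delta^{1-\eps}$.
Thus, $\pr[u,v\in Q]\leq2t^2\Delta^{1-\eps}$ for $u\neq v$.

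If $u,v$ are adjacent, then $x_ux_v$ is a supermartingale, too.
For in a boost step at most one of $u,v$ lies in $T$.
In a pick step the multiplier of $x_ux_v$ has mean at most $(1-\alpha_u-\alpha_v)/((1-\alpha_u)(1-\alpha_v))\leq1$, because $N(u)\cap N(v)=\emptyset$.
Furthermore, picking $u$ multiplies $x_v$ by $r/(1-\alpha_v)\leq1$.
So the probability that $u$ and $v$ are picked in two specified pick steps is at most $(\tau\kappa)^2$.
Consequently, $\pr[u,v\in Q]\leq t^2$, and by Markov's inequality
\begin{equation}\label{eqdeg}
\pr\left[v\in Q,\ |N(v)\cap Q|>L^2\right]\leq\Delta t^2/L^2=o(t).
\end{equation}

Initially $y_v\leq1$ and $z_v=0$, whence $\Psi_v\geq(1-\eps)t$.
At the end $s=a$, so $\Psi_v$ vanishes unless $v$ is chosen, in which case $\Psi_v\leq1$.
Therefore, Lemmas~\ref{Lemma_boost} and~\ref{Lemma_pick} and optional stopping yield
$$\pr[v\in Q\mbox{ and $v$ is alive at the end}]\geq(1-\eps)t-O(L^{-1/3})\,a(\kappa+t)-O_G(\tau).$$
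For large $R$ the right hand side is $(1-\eps-o(1))t$.
Together with (\ref{eqdeg}) this proves the first assertion of Proposition~\ref{Prop_class}.

\subsection{The overlap}\label{Sec_overlap}

Fix $M\subset E$ of maximum degree at most $L^3$, along with an ordering of the $M$-neighbors of each vertex.
Let $W=\exp[\lambda|M[I]|+\nu(M[I])]$.
Consider a component $C$ of the graph $(I,M[I])$ with $j+1\geq2$ vertices.
Its \bemph{root} is the vertex of $C$ that was picked first.
For $v\in C$ let $b_v$ and $f_v$ be the numbers of $M$-neighbors of $v$ in $C$ that were picked before and after $v$, respectively. Let
$$q_v=(1-\varphi)\lambda b_v+\varphi\lambda f_v.$$
Then $\sum_{v\in C}q_v=\lambda|M[C]|$, and the root contributes at most $\lambda j$ to this sum. As $j+1\leq2j$, it follows that
\begin{equation}\label{eqW}
W\leq\prod_v\eul^{q_v+\lambda+2},
\end{equation}
where $v$ ranges over the non-root vertices of all such components.
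Let $x_v^*$ be the weight of $v$ just before it was picked.
The final debt of $v$ is at least $\ln x_v^*+q_v$. Since $v$ is alive at the end, (\ref{eqclean}) implies
\begin{equation}\label{eqxstar}
x_v^*\leq\Delta^{1-\eps}\eul^{-q_v}.
\end{equation}

The \bemph{record} of a run of the process lists the following data for each component $C$ with $j+1\geq2$ vertices:
\begin{itemize}
\item the rank of its root in the order in which the vertices of $Q$ were picked,
\item a spanning tree of $C$, encoded by a depth-first walk from the root in which each new vertex is specified by its position among the $M$-neighbors of its parent, and
\item the numbers $b_v,f_v$ for each non-root vertex.
\end{itemize}
Given $j$, there are at most $(4L^3(L^3+1)^2)^j$ possibilities for the last two items.

Fix a possible record.
Also fix the pick steps at which its non-root vertices are to be picked; there are at most $R$ choices for each.
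For the record to occur, each root must be picked before the other vertices of its component.
Hence, the identity of each non-root vertex $v$ is determined by the history before its designated step.
Given that history, the probability that $v$ is picked at this step and that (\ref{eqxstar}) holds is at most $\tau\kappa\Delta^{1-\eps}\eul^{-q_v}$.
Thus, the record occurs with probability at most
$$\prod_vt\Delta^{1-\eps}\eul^{-q_v}=\prod_vaL\Delta^{-\eps}\eul^{-q_v}.$$
The factors $\eul^{-q_v}$ cancel against those in (\ref{eqW}).
If $|Q|=m$, then the roots have distinct ranks in $[m]$. Summing over all records, we therefore obtain
$$\Erw\left[W\,\mathbf1\{|Q|=m\}\right]\leq(1+\theta)^m,\qquad\mbox{where }\theta=\sum_{j\geq1}\left(4L^3(L^3+1)^2\eul^{\lambda+2}aL\Delta^{-\eps}\right)^j\leq\frac12\Delta^{-\eps/2}.$$
Finally,
$$\Erw\left[W\exp(-\Delta^{-\eps/2}|Q|)\right]\leq\sum_{m\geq0}\exp(-m\Delta^{-\eps/2}/2)\leq1+2\Delta^{\eps/2}\leq\Delta.$$
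This is the third assertion of Proposition~\ref{Prop_class}. \qed

\section{From color classes to colorings}\label{Sec_col}

\subsection{The second moment: proof of Proposition~\ref{Prop_average}}\label{Sec_average}

We first construct a random partial coloring without reference to $G_p$.
Let $i^*=O(1)$ be the least integer with $(1-\eps)^{i^*}\leq\eps$.
Let $\Delta_i=(1-\eps)^i\Delta$, $t_i=t(\Delta_i)$ and $J_i=\lceil\eps(1+4\eps)/t_i\rceil$.
Starting from $U_0=V$, we perform rounds $i=0,\ldots,i^*-1$.
At the beginning of round $i$ the graph $G[U_i]$ has maximum degree at most $\Delta_i$.
\begin{quote}
Draw $J_i$ independent pairs $(I,Q)$ from Proposition~\ref{Prop_class}, applied to $G[U_i]$ and $\Delta_i$.
For each pair in turn, give one new color to the vertices of $I$ that are still uncolored.
Let $U_{i+1}$ be the set of uncolored vertices of $U_i$ that have at most $\Delta_{i+1}$ uncolored neighbors in $U_i$.
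\end{quote}
The number of colors is
$$\sum_{i<i^*}J_i\leq i^*+\frac{(1+4\eps)\Delta}{a\ln(\eps\Delta)}\leq k.$$
Any vertex receives any given color with probability at most $\max_it_i=O(L/\Delta)$.

Condition on $U_i$.
A vertex of $U_i$ remains uncolored in round $i$ with probability at most
$$\exp\left(-\eps(1+4\eps)(1-2\eps)\right)\leq1-\eps-\eps^2.$$
For distinct $u,v\in U_i$ the covariance of the indicators of these events equals
$$\pr[u,v\notin I]^{J_i}-\left(\pr[u\notin I]\pr[v\notin I]\right)^{J_i}\leq J_i\pr[u,v\in I]=O(L\Delta^{-\eps}).$$
Thus, the number of uncolored neighbors that a given vertex has in $U_i$ has mean at most $\Delta_{i+1}-\eps^2\Delta_i$ and variance $o(\Delta^2)$.
By Chebyshev's inequality it exceeds $\Delta_{i+1}$ with probability $o(1)$.
Altogether, each vertex ends up uncolored with probability at most $(1-\eps)^{i^*}+o(1)\leq2\eps$.
This proves the first assertion.

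Let $M$ be the set of monochromatic edges of $G$. Its maximum degree is at most $L^2$. Let
$$S=\sum\left(\Delta_i^{-\eps/2}|Q|+\ln\Delta_i\right),$$
where the sum is over all rounds $i$ and all pairs $(I,Q)$ drawn in round $i$.
Since $\Erw|Q|\leq t_in$ and $\sum_iJ_it_i=O(1)$, we have $\Erw S=O(n\Delta^{-\eps/2}+\Delta)$.
Now fix any $M_0\subset E$ of maximum degree at most $L^2$, and note that $L^2\leq\ln^3\Delta_i$ for all $i<i^*$. Clearly,
$$\lambda|M_0\cap M|+\nu(M_0\cap M)\leq\sum\left(\lambda|M_0[I]|+\nu(M_0[I])\right).$$
Apply the third part of Proposition~\ref{Prop_class} to each pair, conditional on all earlier pairs. This gives
$$\Erw\exp\left[\lambda|M_0\cap M|+\nu(M_0\cap M)-S\right]\leq1.$$
Averaging over $M_0$, we obtain (\ref{eqplant}).
Lemma~\ref{Lemma_plant} couples $M$ with $G_p$. We extend the coupling by drawing the coloring from its conditional distribution given $M$.
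Then the expected number of vertices on monochromatic edges of $G_p$ is $O(n\Delta^{-\eps/2}+\Delta)$.

To remove the additive term, apply this construction to the disjoint union of $\lceil\Delta^2\rceil$ copies of $G$.
Then restrict both the coloring and the random subgraph to a uniformly random copy.
The first assertion is preserved, and the bound becomes $O(n\Delta^{-\eps/2}+1/\Delta)\leq n\Delta^{-\eps/3}$. \qed

\subsection{Individual vertices: proof of Proposition~\ref{Prop_local}}\label{Sec_local}

The couplings of $G_p$ with a proper partial $k$-coloring form a polytope, and the probability that $v$ is uncolored is a linear function on it.
By the minimax theorem and continuity, it thus suffices to prove the following.
\begin{quote}
For any $w\in(0,\infty)^V$ there is such a coupling under which the uncolored set $U$ satisfies $\Erw w(U)\leq4\eps\,w(V)$.
\end{quote}

Let $K=\lceil1/\eps\rceil$.
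The \bemph{level} of $v$ is the integer $j$ such that $L^{2j}\leq w_v<L^{2j+2}$.
For some residue class modulo $K$, the vertices whose levels lie in that class have total weight at most $\eps w(V)$.
We leave these vertices uncolored.
The remaining vertices fall into \bemph{bands} of $K-1$ consecutive levels.
Weights in the same band differ by a factor of at most $L^{2K}$, while weights in different bands differ by a factor of at least $L^2$.

Apply Proposition~\ref{Prop_average} to the subgraphs induced by the bands, independently but with the same $k$ colors.
The vertices that this leaves uncolored have expected weight at most $2\eps w(V)$.
To make the coloring proper, we uncolor two more sets of vertices.

First, uncolor every vertex that lies on a monochromatic edge of $G_p$ inside a band.
These vertices have expected weight at most $\Delta^{-\eps/3}L^{2K}w(V)=o(w(V))$.

Second, uncolor the lighter endpoint of every monochromatic edge of $G$ that joins two bands.
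By independence, each edge between bands is monochromatic with probability $O(L/\Delta)$.
Charging the loss to the heavier endpoint $u$, we see that its expectation is at most
$$\sum_{u\in V}\Delta\cdot O(L/\Delta)\cdot w_u/L^2=o(w(V)).$$
In total, $\Erw w(U)\leq(3\eps+o(1))w(V)\leq4\eps w(V)$. \qed

\end{document}
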